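\documentclass[10pt, twocolumn]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{exm}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ta}{\widetilde{\alpha}}

\title{\bf Post-hoc $p$-values, One Threshold at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $p$-value is called post-hoc if its size distortion averages to at most 1, however the significance level is selected from the data.
\citet{koning2023post} proved that this happens exactly when $\E\, 1/p \leq 1$.
We derive both directions from one integral formula and one observation: the event $\{p \leq \ta \leq t\}$ is largest when the level $\ta$ equals $p$.
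The proof needs Tonelli's theorem and the definition of a conditional probability.
It uses no calculation rules for conditional expectations, no form of Markov's inequality and no exchange of a supremum with an expectation.
The simplification is limited to these prerequisites: the best existing proof is only a few lines long, and ours is not shorter.
\end{abstract}

\noindent{\it Keywords:} post-hoc $p$-values, $e$-values, data-dependent level, layer-cake formula.

\section{Introduction}
The guarantee of a classical test is tied to a level that was fixed without looking at the data.
Analysts nevertheless like to report a smaller level when the evidence turns out to be strong.
\citet{koning2023post} determined which $p$-values tolerate this, in the sense that the ratio of the conditional size to the reported level stays at most 1 on average.
His main theorem says that they are the reciprocals of $e$-values.

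The proofs that we know of draw on the following steps:
\begin{itemize}
\item \textbf{Removing the conditioning}.
The random factor $1/\ta$ is moved inside a conditional expectation, which is then eliminated by the tower property.
\item \textbf{A pointwise Markov inequality}.
The resulting variable $\I\{p \leq \ta\}/\ta$ is bounded by $1/p$, separately on the events of rejection and non-rejection.
\item \textbf{Exchanging a supremum}.
A supremum over random levels is moved inside the expectation.
\end{itemize}
The original proof takes all three steps.
The simplest later proof that we know of takes the first two.

We give a proof that takes none of them.
The idea is to fix a threshold $t$, and ask how often a false rejection is reported at a level of $t$ or below.
This cannot happen more often than $p \leq t$, and it happens exactly that often if we report $p$ itself.
The expected size distortion is an integral of these frequencies over $t$, so the theorem follows.

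We should be plain about the extent of the gain.
We did not find a proof that is simpler than the two-step proof in every respect.
Ours is about equally long, and it uses Tonelli's theorem where that proof uses the rules for conditional expectations.
It is simpler in that it works directly from the definition of the size, and its only inequality is an inclusion of events.
In Section \ref{sec:markov}, we explain why there is little room for more.

\subsection{Contributions to the literature}
The theorem, the definitions and the choice $\ta = p$ of the worst level are those of \citet[Theorem 2]{koning2023post}.
That $e$-values permit a data-dependent level was seen earlier by \citet{katsevich2020simultaneous} and \citet{wang2022false} in multiple testing, and by \citet{grunwald2024beyond} for general decisions.
\citet{koning2026axioms} traces the criterion itself to \citet{vovk1993logic}, and \citet[Chapter 4]{ramdas2024hypothesis} survey the area.

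The two-step proof appears, in the language of confidence sets, in \citet[Proposition 4]{koning2026measure}.
We compare it to ours in Appendix \ref{sec:pointwise}.
Some authors instead define post-hoc validity with the supremum over levels already inside the expectation \citep{chugg2026post}.
The characterization is then immediate, but the link to the conditional size is left out.
We keep the original definition.

Our device is also borrowed.
Writing the reciprocal of a random quantity as an integral of $t^{-2}$ is an instance of the layer-cake formula, and \citet[Lemma 3.2(iii)]{blanchard2008two} use it to control the false discovery rate under arbitrary dependence.
What we add is that, applied to the conditional size, it also disposes of the conditioning and yields both directions of the theorem together.

\section{Traditional hypothesis testing}
\subsection{Test functions and $p$-values}
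Let $\Prob$ be the distribution of the data under the hypothesis, and $\E$ its expectation.
Composite hypotheses are covered in Remark \ref{rmk:composite}.

A \emph{test function} assigns to each level $\alpha$ a decision $\phi(\alpha) \in \{0, 1\}$, with $1$ for a rejection.
As in \citet{koning2023post}, it is non-decreasing in $\alpha$ and has a smallest rejecting level.
This random variable is its \emph{$p$-value}, so that
\begin{align*}
\phi(\alpha) = \I\{p \leq \alpha\}.
\end{align*}

We allow $p$-values and levels in $[0, \infty]$, with $1/0 = \infty$, $1/\infty = 0$ and $0 \cdot \infty = 0$.
Remark \ref{rmk:domain} shows that excluding the endpoints changes nothing.

\subsection{Size distortion}
At a fixed level $t \in (0, \infty)$, the \emph{size} is $\Prob(p \leq t)$ and the \emph{size distortion} is $\Prob(p \leq t)/t$.
A $p$-value is \emph{valid} if none of these distortions exceeds 1.

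\section{Testing with data-dependent $\alpha$}
\subsection{The conditional size}
A \emph{data-dependent level} $\ta$ is any $[0, \infty]$-valued random variable.
If external randomization is used, we count it as part of the data.

The size at such a level is the conditional probability $s = \Prob(p \leq \ta \mid \ta)$.
By definition, this is the almost surely unique $[0, 1]$-valued measurable function of $\ta$ for which
\begin{align}\label{eq:size}
\E\left[s\, \I\{\ta \in B\}\right] = \Prob(p \leq \ta,\ \ta \in B),
\end{align}
for all Borel sets $B \subseteq [0, \infty]$.

\subsection{Validity for a data-dependent level}
Dividing the size by the reported level and averaging gives the quantity to be controlled.

\begin{dfn}[Expected size distortion]
The expected size distortion of $p$ at $\ta$ is
\begin{align*}
D_p(\ta) = \E\left[\frac{\Prob(p \leq \ta \mid \ta)}{\ta}\right].
\end{align*}
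We call $p$ valid for $\ta$ if $D_p(\ta) \leq 1$.
\end{dfn}

For a constant level, this is the size distortion of the previous section.

\section{Post-hoc $\alpha$ hypothesis testing}
We now leave the choice of the level entirely free.

\begin{dfn}[Post-hoc validity]
A $p$-value $p$, or its test function, is post-hoc if $D_p(\ta) \leq 1$ for all data-dependent levels $\ta$.
\end{dfn}

\subsection{Post-hoc $p$-values: a proof by thresholds}
Theorem \ref{thm:main} is the main result of \citet{koning2023post}.
The key to our proof is that $\{\ta \leq t\}$ is one of the events to which \eqref{eq:size} applies as it stands.

\begin{thm}[\citealp{koning2023post}]\label{thm:main}
We have $\sup_{\ta} D_p(\ta) = \E\, 1/p$.
In particular, $p$ is post-hoc if and only if $\E\, 1/p \leq 1$.
\end{thm}
\begin{proof}
Substitute $1/\ta = \int_0^\infty \I\{\ta \leq t\}\, t^{-2}\, dt$ into $D_p(\ta) = \E[s/\ta]$.
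Tonelli's theorem and \eqref{eq:size} with $B = [0, t]$ give
\begin{align}\label{eq:layers}
D_p(\ta) = \int_0^\infty \Prob(p \leq \ta \leq t)\, \frac{dt}{t^2}.
\end{align}
The event $\{p \leq \ta \leq t\}$ is contained in $\{p \leq t\}$, and equals it if $\ta = p$.
Hence, $\ta = p$ maximizes $D_p$.
At that level $s = 1$, so the maximum is $\E\, 1/p$.
\end{proof}

Tonelli's theorem applies because the integrand $s\, \I\{\ta \leq t\}\, t^{-2}$ is non-negative and jointly measurable in the data and $t$.
Nothing needs to be integrable, and the substitution is also correct where $\ta$ equals $0$ or $\infty$.

\begin{rmk}[Composite hypotheses]\label{rmk:composite}
For a collection $H$ of distributions, post-hoc validity is required under each $\Prob \in H$.
Applying Theorem \ref{thm:main} to each of them gives the condition $\sup_{\Prob \in H} \E^{\Prob}\, 1/p \leq 1$.
\end{rmk}

\begin{rmk}[Domain of the levels]\label{rmk:domain}
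Suppose that only levels in $(0, \infty)$ are admitted.
If $p$ also takes its values there, as in the setup of \citet{koning2023post}, then the proof applies verbatim.

If it does not, use $\ta_n = \min\{\max\{p, 1/n\}, n\}$.
For $1/n \leq t < n$, we have $\{p \leq \ta_n \leq t\} = \{p \leq t\}$.
So, by \eqref{eq:layers},
\begin{align*}
D_p(\ta_n) \geq \int_{1/n}^{n} \Prob(p \leq t)\, \frac{dt}{t^2}.
\end{align*}
The right-hand side increases to $D_p(p) = \E\, 1/p$, so the supremum is unchanged.
\end{rmk}

\subsection{Examples}
We revisit two examples of \citet{koning2023post} to show how \eqref{eq:layers} is read.
In both, $p$ is uniform on $(0, 1]$.

\begin{exm}[Two levels]
Let $\ta = .01$ if $p \leq .01$, and $\ta = .05$ otherwise.
Then $\Prob(p \leq \ta \leq t)$ is $0$ for $t < .01$, is $.01$ for $.01 \leq t < .05$, and is $.05$ from there on.
This gives
\begin{align*}
D_p(\ta) = .01 \times (100 - 20) + .05 \times 20 = 1.8,
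\end{align*}
without computing any conditional size.
\end{exm}

\begin{exm}[Reporting $p$ as the level]
For $\ta = p$, we can write \eqref{eq:layers} as
\begin{align*}
D_p(p) = \int_0^\infty \frac{\Prob(p \leq t)}{t}\, d\log t.
\end{align*}
Validity thus bounds the height of the fixed-level distortion curve, whereas post-hoc validity bounds the area below it on a logarithmic axis.
For the uniform $p$-value the height is 1 on all of $(0, 1]$, so the area is infinite.
\end{exm}

\section{Connection to $e$-values}
An \emph{$e$-value} is a $[0, \infty]$-valued random variable $e$ with $\E\, e \leq 1$.
In these terms, Theorem \ref{thm:main} describes all post-hoc test functions.

\begin{cor}[\citealp{koning2023post}]
A test function $\phi$ is post-hoc if and only if there is an $e$-value $e$ with $\phi(\alpha) = \I\{e \geq 1/\alpha\}$ for all $\alpha$.
\end{cor}
\begin{proof}
As $p \leq \alpha$ is equivalent to $1/p \geq 1/\alpha$, the representation holds for $e = 1/p$ and for no other $e$.
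Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Markov's inequality and the limits of simplification}\label{sec:markov}
The two-step proof rests on Markov's inequality and on a rule for removing the conditioning.
Although we invoked neither, both can be read off from the theorem.
The first part of Proposition \ref{prp:converse} was already noted by \citet{koning2023post}.

\begin{prp}\label{prp:converse}
The following are consequences of the `if' direction of Theorem \ref{thm:main}.
\begin{enumerate}
\item For $X \geq 0$ and $c \in (0, \infty)$, we have $\Prob(X \geq 1/c) \leq c\, \E X$.
\item For an event $A$ and an integrable $W$ with values in $(0, \infty)$, we have
\begin{align*}
\E[W\, \Prob(A \mid W)] = \E[W\, \I_A].
\end{align*}
\end{enumerate}
\end{prp}
\begin{proof}
For any finite $m > \E\, 1/p$, the $p$-value $mp$ is post-hoc.
Since $D_{mp}(m\ta) = D_p(\ta)/m$, it follows that $D_p(\ta) \leq \E\, 1/p$ for all $p$ and $\ta$.

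The first claim is the case $p = 1/X$ and $\ta = c$.

For the second, take $\ta = 1/W$, and let $p = 1/W$ on $A$ and $p = \infty$ elsewhere.
Then $\{p \leq \ta\} = A$, so that
\begin{align*}
\E[W\, \Prob(A \mid W)] \leq \E[W\, \I_A].
\end{align*}
The same holds for the complement of $A$.
Adding the two inequalities gives $\E W < \infty$ on both sides, so each is an equality.
\end{proof}

Any proof of the theorem therefore establishes both facts along the way.
This is not a formal lower bound on the length of a proof.
It does indicate that a simplification can only merge the two facts, as \eqref{eq:layers} does, and cannot dispense with their content.

\appendix

\section{Connection to \citet{koning2026measure}}\label{sec:pointwise}
In our notation, the two-step proof reads
\begin{align*}
D_p(\ta)
&= \E\left[\E\left[\frac{\I\{p \leq \ta\}}{\ta} \,\middle|\, \ta\right]\right] \\
&= \E\left[\frac{\I\{p \leq \ta\}}{\ta}\right]
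\leq \E\, 1/p,
\end{align*}
with equality at $\ta = p$.

The first equality moves an unbounded random factor inside a conditional expectation.
This requires extending \eqref{eq:size} from indicators to all non-negative measurable functions of $\ta$, which is usually done through simple functions and monotone convergence.
The second equality is the tower property.
The final inequality is checked on $\{p \leq \ta\}$ and on its complement.

Our proof uses \eqref{eq:size} only for the intervals $[0, t]$, and distinguishes no cases.
In return it needs Tonelli's theorem, whose standard proof involves a similar approximation.
A reader who starts from the definition of a conditional probability and the basic theorems on integration has less to verify in our proof.
A reader who takes the rules for conditional expectations for granted will find the two-step proof at least as quick.

\end{document}
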